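\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\haus}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\fb}{\partial\{u>0\}}
\newcommand{\tU}{\tilde U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The square-Dini threshold for singular sets]{The square-Dini threshold for singular sets in the one-phase free-boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

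\begin{document}

\begin{abstract}
Edelen and Engelstein showed that the singular set of an Alt-Caffarelli minimizer is rectifiable and has locally finite measure when the coefficient $Q$ is H\"older continuous. We find the exact hypothesis on the modulus of continuity $\omega$ of $Q$. Above the critical dimension, each conclusion holds for all minimizers if and only if $\int_0^1\omega(s)^2\,ds/s<\infty$. This follows from upper and lower Minkowski estimates valid for every modulus. In the critical dimension, continuity of $Q$ alone makes the singular set locally finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a positive continuous function on an open set $\Omega\subset\R^n$, and set
\[
J_Q(v;D)=\int_D|Dv|^2+Q^2\,1_{\{v>0\}} .
\]
A function $u\ge0$ in $W^{1,2}_{loc}(\Omega)$ \emph{solves} $(\star_{\Omega,Q})$ if $J_Q(u;D)\le J_Q(v;D)$ whenever $D\subset\subset\Omega$ and $v-u\in W^{1,2}_0(D)$. It is enough to test with $v\ge0$.

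A point $x\in\Omega$ of the free-boundary $\fb$ is \emph{regular} if every blow-up at $x$ is a half-plane solution $Q(x)(z\cdot e)_+$, $|e|=1$. The other free-boundary points form $\sing(u)$. Let $k^*$ be the least dimension in which $(\star_{\R^{k^*},1})$ has a non-zero $1$-homogeneous solution other than a half-plane solution. For H\"older continuous $Q$ the following is known.
\begin{enumerate}[label=(\roman*)]
\item The free-boundary is a $C^{1,\beta}$ graph near each regular point (Alt-Caffarelli \cite{AC}).
\item $\dim\sing(u)\le n-k^*$ (Weiss \cite{W}).
\item $5\le k^*\le7$ (Caffarelli-Jerison-Kenig \cite{CJK}, Jerison-Savin \cite{JS}, De Silva-Jerison \cite{DJ}). The recent preprint \cite{OAI} shows that $k^*=7$. Our proofs use only $5\le k^*\le 7$.
\item $\sing(u)$ is $(n-k^*)$-rectifiable and has locally finite Minkowski content (Edelen-Engelstein \cite{EE}, building on Naber-Valtorta \cite{NV}).
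\end{enumerate}
The method of \cite{EE} has since been applied to vectorial, thin and non-minimizing problems \cite{DESV,EKPSS,KW}. Estimates for singular sets in settings with no monotonicity formula appear in \cite{BW,DNY}.

We ask how rough $Q$ may be in (iv). A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say $Q$ has modulus $\omega$ if $|Q(x)-Q(y)|\le\omega(|x-y|)$. Freezing $Q$ in the Weiss formula costs an error $\omega(s)/s$, which suggests the Dini condition. (Dini hypotheses are used in this way for the Alt-Phillips problem in \cite{Sob}.) The true threshold is weaker.

\begin{theorem}\label{thm:teaser}
Let $n>k^*$ and let $\omega$ be a modulus. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\int_0^1\omega(s)^2\,\frac{ds}s<\infty$.
\item Whenever $u$ solves $(\star_{\Omega,Q})$ and $Q$ has modulus $\omega$, the set $\sing(u)$ has locally finite $\haus^{n-k^*}$-measure.
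\item Whenever $u$ solves $(\star_{\Omega,Q})$ and $Q$ has modulus $\omega$, the set $\sing(u)$ is $(n-k^*)$-rectifiable.
\end{enumerate}
If $n=k^*$, then $\sing(u)$ is locally finite for every positive continuous $Q$.
\end{theorem}

For example, if $\omega(s)=|\log s|^{-p}$ near $0$, then (b) and (c) hold exactly when $p>1/2$. The Dini condition would require $p>1$.

Square-summability is a familiar threshold for parametrizing flat sets \cite{T,DT12}. The closest precedent we know for our counterexamples is Simon's construction \cite{Si} of stable minimal hypersurfaces with prescribed singular set, which Liu \cite{Liu} showed to be minimizing. Those singular sets lie in a plane of the expected dimension, while ours are snowflakes. We treat only the scalar one-phase problem, and not the other problems considered in \cite{EE}.

\subsection{Notation and background}

We write $B_r=B_r(0)$, and $B_r(A)$ for the open $r$-neighborhood of a set $A$. The rescalings of $u$ are $u_{x,s}(z)=s^{-1}u(x+sz)$. A \emph{blow-up} at $x$ is a locally uniform limit of $u_{x,s_j}$ with $s_j\to0$. We put
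\[
I(r,R)=\int_r^R\omega(s)^2\,\frac{ds}s .
\]
Until Section \ref{sec:example}, our standing assumption is
\begin{equation}\label{eq:hyp}
u\text{ solves }(\star_{B_2,Q}),\qquad \Lambda^{-1}\le Q\le\Lambda,\qquad Q\text{ has modulus }\omega .
\end{equation}
Concavity gives $\omega(ts)\le t\omega(s)$ for $t\ge1$. The flatness of $u$ at a free-boundary point is
\[
\fl(x,s)=\min_{|e|=1}\ \sup_{z\in B_1}\big|Q(x)^{-1}u_{x,s}(z)-(z\cdot e)_+\big| .
\]

We use the following facts, from \cite{AC,W}; see also \cite[Theorem 9.1]{DT15} and \cite{V}.

\begin{theorem}\label{thm:background}
Let all coefficients take values in $[\Lambda^{-1},\Lambda]$.
\begin{enumerate}
\item (Lipschitz bound) If $u$ solves $(\star_{B_{2s}(x),Q})$ and $x\in\fb$, then $|Du|\le L:=c(n)\Lambda$ in $B_s(x)$.
\item (Compactness) Let $u_j$ solve $(\star_{B_{\rho_j},Q_j})$, with $0\in\partial\{u_j>0\}$, $\rho_j\to\rho\in(0,\infty]$, and $Q_j\to Q$ locally uniformly. Then a subsequence converges locally uniformly and in $W^{1,2}_{loc}$ to a solution of $(\star_{B_\rho,Q})$. The positivity sets converge in $L^1_{loc}$, and the free-boundaries converge locally in Hausdorff distance.
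\item ($\eps$-regularity) There are $\eps_1,\beta,C_*>0$, depending only on $n$, such that for constant $Q$, $\fl(x,s)\le\eps_1$ implies $\fl(x,\tau s)\le C_*\tau^\beta$ for all $\tau\le1/2$.
\item (Cones) Let $Q$ be constant. Then blow-ups are $1$-homogeneous. A solution on $\R^n$ which is independent of one variable restricts to a solution on $\R^{n-1}$. A $1$-homogeneous solution on $\R^{k^*}$ is regular away from $0$.
\end{enumerate}
\end{theorem}

For $x\in\fb$, the Weiss density and the homogeneity defect are
\begin{align*}
W_s(x)&=s^{-n}\int_{B_s(x)}\big(|Du|^2+Q(x)^21_{\{u>0\}}\big)-s^{-n-1}\int_{\partial B_s(x)}u^2,\\
H(x;s,t)&=\int_{B_t(x)\setminus B_s(x)}\frac{|u-(z-x)\cdot Du|^2}{|z-x|^{n+2}}\,dz .
\end{align*}
For fixed positive radii, both are continuous under the convergence in Theorem \ref{thm:background}(2).

\subsection{Quantitative stratification}

\begin{definition}
A function on $\R^n$ is \emph{$k$-symmetric} if it is $1$-homogeneous about $0$ and invariant along a $k$-dimensional subspace. We call $u$ \emph{$(k,\eps)$-symmetric in $B_s(x)$} if $\int_{B_1}|u_{x,s}-v|^2<\eps$ for some $k$-symmetric $v$.

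For $0\le r\le R\le1$, let $S^k_\eps[r,R]$ be the set of $x\in\fb\cap B_1$ such that $u$ is not $(k+1,\eps)$-symmetric in $B_s(x)$ for any positive $s\in[r,R]$. Let $S^k$ be the set of $x\in\fb\cap B_1$ at which no blow-up is $(k+1)$-symmetric.
\end{definition}

These are the strata of \cite{EE}, with the top scale $R$ left free. Each $S^k_\eps[r,R]$ is relatively closed in $B_1$. An $L^2$ limit of $k$-symmetric functions is $k$-symmetric, so
\begin{equation}\label{eq:union}
S^k\subset\bigcup_{j\ge1}S^k_{1/j}[0,1/j].
\end{equation}

\subsection{Main results}

The packing estimate holds for every modulus.

\begin{theorem}\label{thm:strata}
Assume \eqref{eq:hyp}, and let $1\le k\le n-1$ and $\eps>0$. There is $C=C(n,\Lambda,\eps)$ such that, for $0<r\le R\le1$ and any $x_0$, the set $S^k_\eps[r,R]\cap B_R(x_0)$ can be covered by
\[
C\,(R/r)^k\,e^{CI(r,R)}
\]
balls of radius $r$. If $I(0,1)<\infty$, then $S^k$ and all the sets $S^k_\eps[0,R]$ are $k$-rectifiable.
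\end{theorem}

\begin{theorem}\label{thm:sing}
Assume \eqref{eq:hyp} and $n>k^*$. There is $C=C(n,\Lambda)$ such that
\[
|B_r(\sing(u)\cap B_1)|\le C\,r^{k^*}e^{CI(r,1)}\qquad\text{for }0<r\le1 .
\]
If $I(0,1)<\infty$, then $\sing(u)\cap B_1$ is $(n-k^*)$-rectifiable, and its $\haus^{n-k^*}$-measure is at most $Ce^{CI(0,1)}$.
\end{theorem}

Since $I(r,1)=o(|\log r|)$, the singular set has local Minkowski dimension at most $n-k^*$ for every continuous $Q$. In the critical dimension the exponential factor can be dropped.

\begin{theorem}\label{thm:critical}
Assume \eqref{eq:hyp} and $n=k^*$. Then $\sing(u)\cap B_1$ has at most $C(\Lambda,\omega)$ points.
\end{theorem}

In all higher dimensions, Theorem \ref{thm:sing} is sharp for every modulus, up to the values of the constants.

\begin{theorem}\label{thm:example}
Let $n>k^*$ and let $\omega\le1$ be a modulus. There are $Q:\R^n\to[1/2,2]$ with modulus $\omega$, and a solution $u$ of $(\star_{\R^n,Q})$, such that
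\[
|B_r(\sing(u)\cap B_1)|\ge c\,r^{k^*}e^{cI(r,1)}\qquad\text{for }0<r\le1,
\]
where $c=c(n)>0$. If $I(0,1)=\infty$, then $\sing(u)\cap B_1$ is not $\sigma$-finite for $\haus^{n-k^*}$. In particular it is not $(n-k^*)$-rectifiable.
\end{theorem}

Theorem \ref{thm:teaser} follows from Theorems \ref{thm:sing}--\ref{thm:example} by working in small balls and rescaling. For the necessity of (a), first replace $\omega$ by $\min\{\omega,1\}$.

\section{Reifenberg theorems and proof outline}

For a measure $\mu$, the Jones numbers are
\[
\beta_\mu(x,s)^2=\inf_P\ s^{-k-2}\int_{B_s(x)}\dist(y,P)^2\,d\mu(y),
\]
where $P$ ranges over affine $k$-planes. We quote two results about them.

\begin{theorem}[{Naber-Valtorta \cite{NV}; see \cite[Theorem 2.1]{EE}}]\label{thm:reif}
There are $\delta_R(n)>0$ and $C_R(n)$ with the following property. Let $B_{r_i}(x_i)$ be disjoint balls with $x_i\in B_1$ and $r_i\le1$, and let $\nu=\sum r_i^k\delta_{x_i}$. If
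\[
\int_{B_\rho(x)}\int_0^{2\rho}\beta_\nu(z,s)^2\,\frac{ds}s\,d\nu(z)\le\delta_R\rho^k\qquad\text{for all }x\in\R^n,\ 0<\rho\le2,
\]
then $\nu(B_1)\le C_R$.
\end{theorem}

\begin{theorem}[Azzam-Tolsa \cite{AT}]\label{thm:AT}
Let $S$ be a Borel set with $\haus^k(S)<\infty$, and let $\mu=\haus^k\llcorner S$. If $\int_0^1\beta_\mu(z,s)^2\,ds/s<\infty$ for $\mu$-a.e.\ $z$, then $S$ is $k$-rectifiable.
\end{theorem}

The new ingredient in the upper bounds is Lemma \ref{lem:quant}: moving the positivity set of a minimizer by volume $m$ costs energy at least $cm^2$. Freezing $Q$ at scale $s$ gains at most $C\omega(s)m$. So $u$ minimizes the frozen functional up to an error $C\omega(s)^2$, and the Weiss formula holds with error $CI$.

Sections \ref{sec:sym}--\ref{sec:global} then follow the scheme of \cite{NV,EE}: a dichotomy, an $L^2$-estimate, a packing lemma and an induction on density. We give full proofs, since we must track the dependence on $I$. An inequality for the best covering constant takes the place of the trees in \cite{EE}.

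For the examples, we bend a singular cone times a line along a snowflake curve. We correct the result so that it is exactly harmonic, and read off $Q$ from its gradient on the free-boundary. We then make $Q$ slightly smaller in the positive phase and slightly larger in the zero phase. This penalty absorbs the errors caused by the bending, and minimality follows slice by slice from that of the cone.

\section{Monotonicity with a quadratic error}

\begin{lemma}[Quantitative minimality]\label{lem:quant}
Let $u$ solve $(\star_{B_2,Q})$ with $\Lambda^{-1}\le Q\le\Lambda$ and $u\le2L$. If $v\ge0$ and $v-u\in W^{1,2}_0(B_1)$, then
\[
|\{u>0\}\triangle\{v>0\}|^2\le C(n,\Lambda)\,\big(J_Q(v;B_1)-J_Q(u;B_1)\big).
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Below, $J$ is $J_Q$ on a fixed ball $B\subset\subset B_2$ containing the support of $\zeta$.

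For $t>-1$, multiplication by $1+t\zeta$ does not change positivity sets. Minimality therefore gives $\int Du\cdot D(\zeta u)=0$, and in the same way $\int Du\cdot D(\zeta^2u)=0$. Hence
\[
J((1+t\zeta)u)-J(u)=t^2\int|D(\zeta u)|^2=t^2\int u^2|D\zeta|^2\le At^2,
\]
where we choose $A=A(n,\Lambda)\ge2\Lambda^2|B_1|$. Put
\[
\delta=J(v)-J(u),\qquad m=\int Q^2\big(1_{\{v>0\}}-1_{\{u>0\}}\big),
\]
so that $|m|\le A/2$. Since $u$ and $v$ differ only where $\zeta=1$,
\[
J((1+t\zeta)v)-J((1+t\zeta)u)=(1+t)^2(\delta-m)+m .
\]
Adding the two relations and using minimality gives $0\le(1+t)^2(\delta-m)+m+At^2$. The choice $t=m/A$ yields
\[
\delta\ge\frac{m^2}{A+m}\ge\frac{m^2}{2A}.
\]
Apply this to $\max\{u,v\}$ and to $\min\{u,v\}$. Their energy excesses add up to that of $v$. Their values of $|m|$ are at least $\Lambda^{-2}|\{v>0=u\}|$ and $\Lambda^{-2}|\{u>0=v\}|$ respectively.
\end{proof}

\begin{theorem}[Monotonicity]\label{thm:mono}
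Assume \eqref{eq:hyp}. There is $C_0(n,\Lambda)$ such that, for $x\in\fb\cap B_1$ and $0<s<t\le1/4$, we have $|W_t(x)|\le C_0$ and
\begin{equation}\label{eq:mono}
H(x;s,t)\le W_t(x)-W_s(x)+C_0I(s,t).
\end{equation}
\end{theorem}

\begin{proof}
The bound on $W$ follows from the Lipschitz estimate. Let $q=Q(x)$, and let $h_s$ be the $1$-homogeneous extension of $u_{x,s}|_{\partial B_1}$. The function $s\mapsto W_s(x)$ is locally Lipschitz. Weiss's identity (\cite{W}, \cite[Section 9]{V}), which holds for any Lipschitz function, says that for a.e.\ $s$
\[
\frac d{ds}W_s(x)=\frac ns\big(J_q(h_s;B_1)-J_q(u_{x,s};B_1)\big)+\frac1s\int_{\partial B_1}|z\cdot Du_{x,s}-u_{x,s}|^2 .
\]
The function $u_{x,s}$ satisfies the hypotheses of Lemma \ref{lem:quant}, with a coefficient which is within $\omega(s)$ of $q$ on $B_1$. Writing $m=|\{h_s>0\}\triangle\{u_{x,s}>0\}|$ for the measure in $B_1$, we get
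\[
J_q(h_s;B_1)-J_q(u_{x,s};B_1)\ge C^{-1}m^2-2\Lambda\omega(s)m\ge-C\omega(s)^2 .
\]
Integration in $s$ gives \eqref{eq:mono}.
\end{proof}

\section{Flatness, symmetry and the dichotomy}\label{sec:sym}

The first lemma is a standard iteration. It shows that $\sing(u)$ is closed, and that one flat blow-up is enough for regularity.

\begin{lemma}\label{lem:flat}
There is $\eps_0(n,\Lambda)>0$ such that the following holds. Let $x\in\fb\cap B_1$ and $s\le1/4$, with $\omega(s)\le\eps_0$ and $\fl(x,s)\le\eps_0$. Then all free-boundary points near $x$ are regular.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:background}(2) and (3), for each $\tau\le1/2$ there is $\eta(\tau)>0$ such that
\begin{equation}\label{eq:flat}
\omega(t)\le\eta(\tau)\ \text{ and }\ \fl(x',t)\le\eps_1\quad\Longrightarrow\quad\fl(x',\tau t)\le2C_*\tau^\beta .
\end{equation}
Fix $\tau_0\le 1/2$ with $2C_*\tau_0^\beta\le\eps_1$, and set $\eps_0=\min\{\eps_1/2,\eta(\tau_0)\}$. For $x'$ near $x$ we have $\fl(x',s)\le\eps_1$. By induction, $\fl(x',\tau_0^js)\le\eps_1$ for all $j$.

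Given $\tau$, \eqref{eq:flat} now gives $\fl(x',\tau\tau_0^js)\le2C_*\tau^\beta$ for large $j$. Since $\fl(x',t')\le(t/t')\fl(x',t)$ for $t'\le t$, we get $\limsup_{t\to0}\fl(x',t)\le2C_*\tau^\beta/\tau_0$. Let $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem:inside}
Let $n\ge k^*$. There is $\eps(n,\Lambda)>0$ such that $\sing(u)\cap B_1\subset S^{n-k^*}_\eps[0,R]$ whenever $R\le1/4$ and $\omega(R)\le\eps$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$, singular points $x_j$ and radii $s_j\le1/4$, such that $\omega_j(s_j)\to0$ and $u_j$ is $(n-k^*+1,1/j)$-symmetric in $B_{s_j}(x_j)$. The rescalings subconverge to a solution with constant coefficient. It has $0$ on its free-boundary and is $(n-k^*+1)$-symmetric in $B_1$. By Theorem \ref{thm:background}(4) and the definition of $k^*$, it is a half-plane solution in $B_1$. This contradicts Lemma \ref{lem:flat} for large $j$.
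\end{proof}

We call $y_0,\dots,y_k$ \emph{$\rho$-independent} if, for $1\le i\le k$, the point $y_i$ has distance at least $\rho$ from the affine span of $y_0,\dots,y_{i-1}$. A set which contains no such points lies in the $\rho$-neighborhood of a $(k-1)$-plane.

\begin{lemma}[Dichotomy]\label{lem:dich}
Given $\eps,\sigma,\rho>0$, there is $\theta(n,\Lambda,\eps,\sigma,\rho)\in(0,\sigma/2)$ such that the following holds. Let $s\le1/100$, $\omega(s)\le\theta$ and $x\in S^k_\eps[\theta s,s]$. Suppose $y_0,\dots,y_k\in\fb\cap B_{5s}(x)$ are $\rho s$-independent and satisfy $H(y_i;\theta s,20s)\le\theta$. Then $|W_s(x)-W_s(y_0)|<\sigma/2$.
\end{lemma}

\begin{proof}
Take counterexamples with $\theta\to0$, rescaled so that $x=0$ and $s=1$. They subconverge to a solution $v$ in $B_{100}$ with constant coefficient. The limit points $y_i$ span a $k$-plane $P$, and $v=(z-y_i)\cdot Dv$ in $B_{15}$ for every $i$. Subtracting these identities shows that $v$ is invariant along $P$ in $B_{15}$.

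If $0\in P$, then $W_1(0)=W_1(y_0)$ for $v$. This contradicts the failure of the conclusion along the sequence.

If $0\notin P$, then any blow-up of $v$ at $0$ is homogeneous, invariant along $P$, and invariant in the direction $y_0$. Hence $v$ is $(k+1,\eps)$-symmetric in some ball $B_{s_0}$ with $s_0\le1$. The same is then true far along the sequence, where $\theta\le s_0$. This contradicts $0\in S^k_\eps[\theta,1]$.
\end{proof}

\section{The $L^2$-estimate and packing}

The next lemma is a pointwise form of \cite[Theorem 5.1]{EE}.

\begin{lemma}\label{lem:plane}
There are $K\ge8$ and $C$, depending only on $n,\Lambda,\eps$, such that the following holds. Let $Ks\le1/4$, and let $A\subset S^k_\eps[Ks,Ks]$ have diameter at most $2s$. Then there is an affine $k$-plane $P$ with
\[
\dist(y,P)^2\le Cs^2H(y;s,Ks)\qquad\text{for all }y\in A .
\]
\end{lemma}

\begin{proof}
Rescale so that $s=1$, and choose $K\ge8$ with $4L^2|B_1|K^{-n-2}<\eps$. Let $\delta>0$ be small. If $H(y;1,K)>\delta$ on all of $A$, then any plane meeting $A$ will do. So we may assume $0\in A$ and $H(0;1,K)\le\delta$.

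Consider the quadratic form $\mathsf M(e)=\int_{B_5\setminus B_4}(e\cdot Du)^2$. We claim that, if $\delta$ is small, then $\sum_{i=1}^{k+1}\mathsf M(e_i)\ge\delta$ for all orthonormal $e_1,\dots,e_{k+1}$.

If not, a sequence of counterexamples subconverges uniformly to an $L$-Lipschitz function $v$ on $B_K$ with $v(0)=0$. By weak lower semicontinuity, $v$ agrees on $B_K\setminus B_1$ with a $1$-homogeneous function $\bar v$, and $k+1$ orthogonal derivatives of $\bar v$ vanish on $B_5\setminus B_4$. Thus $\bar v$ is $(k+1)$-symmetric. Also
\[
\int_{B_1}|v_{0,K}-\bar v|^2\le4L^2|B_1|K^{-n-2}<\eps .
\]
So the counterexamples are eventually $(k+1,\eps)$-symmetric in $B_K$. This contradiction proves the claim.

It follows that the $(k+1)$-st smallest eigenvalue of $\mathsf M$ is at least $\delta/n$. Let $P_0$ be spanned by eigenvectors for the $k$ smallest ones. The polynomial
\[
p(y)=\int_{B_5\setminus B_4}|u-(z-y)\cdot Du|^2\,dz
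\]
is non-negative and has quadratic part $\mathsf M$. If $y^*$ minimizes $p$, then
\[
p(y)\ge\mathsf M(y-y^*)\ge\frac\delta n\,\dist(y,y^*+P_0)^2 .
\]
For $y\in A$ we have $B_5\setminus B_4\subset B_7(y)\setminus B_2(y)$, and so $p(y)\le7^{n+2}H(y;1,K)$.
\end{proof}

We shall combine this with the following consequence of Fubini's theorem:
\begin{equation}\label{eq:fubini}
\int_a^bH(y;s,Ks)\,\frac{ds}s\le(\log K)\,H(y;a,Kb).
\end{equation}

\begin{lemma}[Packing]\label{lem:pack}
There are $\sigma(n,\Lambda,\eps)\in(0,1)$ and $C_1(n)$ such that the following holds. Let $r>0$ and $4Kt\le R\le1/4$. Let $B_{r_i}(x_i)$ be disjoint balls whose centers lie in a subset of $S^k_\eps[r,R]$ of diameter at most $t$. If
\[
r\le r_i\le t\quad\text{and}\quad H(x_i;r_i,4Kt)\le\sigma\qquad\text{for all }i,
\]
then $\sum r_i^k\le C_1t^k$.
\end{lemma}

\begin{proof}
Let $\mu_s=\sum_{r_i\le s}r_i^k\delta_{x_i}$. It suffices to prove that
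\begin{equation}\label{eq:ind}
\mu_\tau(B_\tau(x))\le C_R\tau^k\qquad\text{for all }x\in\R^n\text{ and }\tau\le t .
\end{equation}
This is trivial for $\tau<r$. Fix $\tau\le t$ and assume \eqref{eq:ind} for all radii up to $\tau/2$. Then
\begin{equation}\label{eq:rough}
\mu_s(B_{2s}(x))\le C(n)s^k\qquad\text{for all }x\text{ and all }s\le4\tau .
\end{equation}
Indeed, the atoms with $r_i\le s/8$ are controlled by the inductive hypothesis, and by disjointness there are at most $C(n)$ others.

Fix $x_0$ and let $\nu=\mu_\tau\llcorner B_\tau(x_0)$. Let $z=x_i$ be an atom of $\nu$, and let $s\le4\tau$. If $s\le r_i$, then $\beta_\nu(z,s)=0$. If $s>r_i$, then every center $x_j\in B_s(z)$ has $r_j<s$, and Lemma \ref{lem:plane} gives
\[
\beta_\nu(z,s)^2\le Cs^{-k}\int_{B_s(z)}H(y;s,Ks)\,d\mu_s(y).
\]
For $\rho\le2\tau$ we now use Fubini's theorem, \eqref{eq:rough} and \eqref{eq:fubini}:
\begin{align*}
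\int_{B_\rho(x)}\int_0^{2\rho}\beta_\nu(z,s)^2\frac{ds}s\,d\nu(z)
&\le C\int_0^{2\rho}\int_{B_{3\rho}(x)}\frac{\mu_s(B_s(y))}{s^k}H(y;s,Ks)\,d\mu_s(y)\frac{ds}s\\
&\le C\sum_{x_j\in B_{3\rho}(x),\ r_j\le2\rho}r_j^k\,H(x_j;r_j,2K\rho)\ \le\ C\sigma\rho^k .
\end{align*}
If $C\sigma\le\delta_R$, then Theorem \ref{thm:reif} in $B_\tau(x_0)$ gives \eqref{eq:ind}.
\end{proof}

\section{Global estimates and rectifiability}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Take $K$, $\sigma$ and $C_1$ from Lemmas \ref{lem:plane} and \ref{lem:pack}. Choose $C_2(n)\ge1$ so that, for $\rho\le1$, the part of a ball of radius $5$ within $\rho$ of a $(k-1)$-plane can be covered by $C_2\rho^{1-k}$ sets of diameter at most $\rho$. We may assume $C_1\ge1$. Put $\rho=1/(2C_1C_2)$, and take $\theta$ from Lemma \ref{lem:dich}.

\emph{Step 1: reduction to small oscillation.} Let $R_1$ be the larger of $r$ and $\sup\{s\le R/100:\omega(s)\le\theta\}$. Then $\omega>\theta$ on $(R_1,R/100)$, so
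\begin{equation}\label{eq:trivial}
R/R_1\le100\,e^{I(r,R)/\theta^2}.
\end{equation}
Cover $B_R(x_0)$ by $C(R/R_1)^n$ balls of radius $R_1$. If $R_1=r$, we are done. Otherwise we may replace $R$ by $R_1$, and so assume $R\le1/100$ and $\omega(R)\le\theta$. Put $r_*=r/\theta$. We may also assume $r_*\le R/(4K)$, since otherwise $R/r\le C$.

\emph{Step 2: the best constant.} Write $S=S^k_\eps[r,R]$ and $I=I(r,R)$. For $y\in S$ and $s\in[r,R]$, set
\[
\Theta_s(y)=W_s(y)-C_0I(s,R).
\]
By Theorem \ref{thm:mono}, $\Theta_s(y)$ is continuous and non-decreasing in $s$, takes values in $[-C_0(1+I),C_0]$, and satisfies $H(y;s,t)\le\Theta_t(y)-\Theta_s(y)$.

Let $N(A)$ be the least number of balls of radius $r_*$ needed to cover $A$. Let $\cN(E)$ be the least constant such that $N(A)\le\cN(E)(t/r_*)^k$ whenever
\begin{equation}\label{eq:adm}
r_*\le t\le\frac R{4K},\qquad A\subset S,\qquad\diam A\le t,\qquad\Theta_{4Kt}\le E\text{ on }A .
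\end{equation}
It is finite, and it vanishes for $E<-C_0(1+I)$. We claim that
\begin{equation}\label{eq:rec}
\cN(E)\le\tfrac12\cN(E)+C\big(1+\cN(E-\theta)\big).
\end{equation}
Iterating at most $C(1+I)$ times then gives $\cN(C_0)\le Ce^{CI}$. This implies the covering estimate.

\emph{Step 3: proof of \eqref{eq:rec}.} Suppose first that $A'\subset S$ has diameter at most $10s$, where $r_*\le s\le R/(4K)$, and that $\Theta_{\theta s}\le E-\theta$ on $A'$. Split $A'$ into $C$ sets of diameter at most $\theta s/(4K)$. If this number is below $r_*$, each piece needs one ball. Otherwise the definition of $\cN(E-\theta)$ applies. In both cases
\begin{equation}\label{eq:low}
N(A')\le C\big(1+\cN(E-\theta)\big)(s/r_*)^k .
\end{equation}

Now let $A$ and $t$ satisfy \eqref{eq:adm}. The points of $A$ with $\Theta_t<E-\sigma$ are handled by \eqref{eq:low} with $s=t$. For each remaining $y\in A$, let $r_y$ be the least $s\in[r_*,t]$ with $\Theta_s(y)\ge E-\sigma$. By Vitali's lemma, there are disjoint balls $B_{r_i}(x_i)$ among the $B_{r_y}(y)$ such that the balls $B_{5r_i}(x_i)$ cover these points. Since $H(x_i;r_i,4Kt)\le\sigma$, Lemma \ref{lem:pack} gives
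\begin{equation}\label{eq:sum}
\sum_ir_i^k\le C_1t^k .
\end{equation}

Fix $i$, and write $s=r_i$ and $A_i=A\cap B_{5s}(x_i)$. If $s=r_*$, then $N(A_i)\le C$. Otherwise $\Theta_s(x_i)=E-\sigma$. In that case consider
\[
A_i^+=\{y\in A_i:\Theta_{\theta s}(y)>E-\theta\}.
\]
Every $y\in A_i^+$ satisfies
\[
H(y;\theta s,20s)\le\theta,\qquad W_s(y)-W_s(x_i)=\Theta_s(y)-\Theta_s(x_i)\ge\sigma/2 .
\]
By Lemma \ref{lem:dich}, $A_i^+$ contains no $k+1$ points which are $\rho s$-independent. It is therefore the union of $C_2\rho^{1-k}$ sets of diameter at most $\rho s$. Each of these needs at most $1+\cN(E)(\rho s/r_*)^k$ balls. Applying \eqref{eq:low} to $A_i\setminus A_i^+$, we obtain
\[
N(A_i)\le\Big(C_2\rho\,\cN(E)+C\big(1+\cN(E-\theta)\big)\Big)(r_i/r_*)^k .
\]
Summing with \eqref{eq:sum} proves \eqref{eq:rec}.

\emph{Step 4: rectifiability.} Let $I(0,1)<\infty$. Put $S=S^k_\eps[0,R]$ and $\mu=\haus^k\llcorner S$. Decreasing $R$ only enlarges $S$, so we may take $R\le1/4$. The covering estimate gives $\mu(B_s(x))\le Ce^{CI(0,1)}s^k$ for $s\le R$. By Lemma \ref{lem:plane}, Fubini's theorem, \eqref{eq:fubini} and \eqref{eq:mono},
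\[
\int\int_0^{R/K}\beta_\mu(z,s)^2\frac{ds}s\,d\mu(z)\le Ce^{CI(0,1)}\int H(y;0,R)\,d\mu(y)<\infty .
\]
Theorem \ref{thm:AT} shows that $S$ is rectifiable. By \eqref{eq:union}, so is $S^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Take $\eps$ from Lemma \ref{lem:inside}. Let $R$ be the larger of $r$ and $\sup\{s\le1/4:\omega(s)\le\eps\}$. As in \eqref{eq:trivial}, $R^{-1}\le4e^{I(r,1)/\eps^2}$. Cover $B_1$ by $CR^{-n}$ balls of radius $R$. If $R>r$, apply Lemma \ref{lem:inside} and Theorem \ref{thm:strata} in each of them. In either case $\sing(u)\cap B_1$ is covered by $Cr^{k^*-n}e^{CI(r,1)}$ balls of radius $r$. This gives the volume and measure bounds. Rectifiability follows from the same two results.
\end{proof}

\section{The critical dimension}

Here $n=k^*$. We replace summability of the errors by gaps in the set of densities of cones. Such gaps play a similar role for seven-dimensional minimal hypersurfaces \cite{Ed}.

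Let $\cD$ be the set of values $W_1(0)$ taken by the non-zero $1$-homogeneous solutions of $(\star_{\R^n,1})$. We use the following case of an epiperimetric inequality of Carducci-Velichkov. Earlier inequalities of this kind for minimizers are in \cite{ESV,EdSV}.

\begin{theorem}[{\cite[Theorem 1.2]{CV}}]\label{thm:epi}
Let $b$ be a $1$-homogeneous solution of $(\star_{\R^n,1})$ with an isolated singularity. There are $\delta,c>0$ and $\gamma\in[0,1)$ with the following property. Let $v$ be an $L$-Lipschitz solution of $(\star_{B_2,1})$ with $0\in\partial\{v>0\}$, and let $E(s)$ be $W_s(0)$ for $v$ minus $W_1(0)$ for $b$. If $\|v-b\|_{L^2(\partial B_1)}\le\delta$, $|E(1)|\le\delta$ and $E(0+)\ge0$, then
\[
E(1/2)\le\big(1-cE(1/2)^\gamma\big)E(1).
\]
\end{theorem}

It follows that \emph{$\cD$ has empty interior}. Otherwise there are homogeneous solutions $b_j$ with strictly decreasing densities. They subconverge to a homogeneous solution $b$. If $b$ is a half-plane solution, then so is $b_j$ for large $j$, by $\eps$-regularity. This is impossible, since the densities are distinct. So $b$ has an isolated singularity, and for $v=b_j$ the function $E$ is a small positive constant. This contradicts Theorem \ref{thm:epi}.

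\begin{lemma}\label{lem:quasi}
For every $\sigma>0$ there is $\eta(\Lambda,\sigma)>0$ such that, if $x\in\fb\cap B_1$, $s\le t\le1/4$ and $\omega(t)\le\eta$, then $W_s(x)\le W_t(x)+\sigma$.
\end{lemma}

\begin{proof}
Take counterexamples $u_j,x_j,s_j,t_j$ with $\omega_j(t_j)\to0$. Write $w_j(s)=W_s(x_j)/Q_j(x_j)^2$. Along a subsequence, $w_j(t_j)\to a$ and $w_j(s_j)\to a'>a$. Choose $\vartheta\in(a,a')\setminus\cD$. Let $\tau_j$ be the largest radius in $[s_j,t_j]$ with $w_j(\tau_j)=\vartheta$. Then $w_j\le\vartheta$ on $[\tau_j,t_j]$. By \eqref{eq:mono},
\[
\vartheta-w_j(t_j)\le C\omega_j(t_j)^2\log(t_j/\tau_j),
\]
so $t_j/\tau_j\to\infty$.

The functions $Q_j(x_j)^{-1}(u_j)_{x_j,\tau_j}$ subconverge to a solution $v$ of $(\star_{\R^n,1})$. It has $W_1(0)=\vartheta$, and $W_R(0)\le\vartheta$ for all $R\ge1$. By monotonicity, $W_R(0)=\vartheta$ for all $R\ge1$. A blow-down of $v$ is then a homogeneous solution of density $\vartheta$, contradicting $\vartheta\notin\cD$.
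\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
There is $\delta(\Lambda)\in(0,1)$ such that, if $x,y\in\sing(u)\cap B_1$, $0<s=|x-y|\le1/8$ and $\omega(s)\le\delta$, then $H(x;\delta s,2s)\ge\delta$. Otherwise, rescaled counterexamples subconverge to a solution which is homogeneous in $B_2$. The limit of the points $y$ lies on $\partial B_1$, so it is regular by Theorem \ref{thm:background}(4). This contradicts Lemma \ref{lem:flat}.

Choose $R\le1/8$ with $\omega(2R)$ so small that Lemma \ref{lem:quasi} applies with $\sigma=\delta/4$, and that \eqref{eq:mono} gives
\[
W_{2s}(x)-W_{\delta s}(x)\ge\delta/2
\]
for all such pairs with $s\le R$. Suppose $x\in\sing(u)\cap B_1$ has distances $R\ge s_1>\dots>s_m>0$ from other points of this set, with $2s_{i+1}\le\delta s_i$. Then
\[
2C_0\ge W_{2s_1}(x)-W_{\delta s_m}(x)\ge m\delta/2-(m-1)\delta/4 .
\]
Hence $m\le m_0(\Lambda)$.

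Let $A_1\subset\sing(u)\cap B_1$ be finite, with diameter at most $R$. Given $A_i$, of diameter $D_i$, split it into at most $C_3(\delta)$ sets of diameter at most $\delta D_i/4$. Let $A_{i+1}$ be the one with the most points. If $\#A_1>C_3^{m_0}$, then $A_{m_0+1}$ has at least two points. Any $x\in A_{m_0+1}$ has distance $s_i\in[D_i/2,D_i]$ from some point of $A_i$, for each $i\le m_0+1$. This contradicts the bound on $m$. So $\#A_1\le C_3^{m_0}$, and we finish by covering $B_1$ with sets of diameter $R$.
\end{proof}

\section{Minimizers with snowflake singular set}\label{sec:example}

We prove Theorem \ref{thm:example}. Put $d=k^*\ge5$. The construction takes place in $\R^{d+1}$, with coordinates $(x,y)\in\R^d\times\R$. We write $r=|x|$ and $M=\{r>0\}$.

Fix a non-zero, non-flat, $1$-homogeneous solution $U(x)$ of $(\star_{\R^d,1})$. Away from $0$ its free-boundary is analytic and $U$ is analytic up to it \cite{KN}. So $U$ continues harmonically across the free-boundary. Gluing this continuation to $-r$, we get a function
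\[
\tU=r\,\psi(x/r),\qquad\psi\in C^\infty(\mathbb S^{d-1}),
\]
and a number $c_0>0$ with the following properties:
\begin{itemize}
\item $U=\tU_+$, and $|D\tU|=1$ on $\{\psi=0\}$;
\item $\Delta\tU=0$ on $\{\psi>-2c_0\}$, and $\{\psi<-2c_0\}\ne\emptyset$.
\end{itemize}
In particular $D\tU\ne0$ for $r>0$, and $\big|1-|D\tU|^2\big|\le C|\psi|$.

If $\omega\equiv0$, then $U$ itself is an example. Otherwise set
\[
a(r)=\varepsilon\,\omega(\min\{r,1\}),
\]
where $\varepsilon>0$ is a small constant depending only on $U$. Then $a$ is concave and non-decreasing, $0<a\le\varepsilon$, and $a(tr)\ge ta(r)$ for $t\le1$. Constants $C$ below depend only on $U$, and not on $\varepsilon$ or $\omega$.

\subsection{Coordinates around a snowflake}

The curve is an iterated helix, in the spirit of von Koch's curve and Nash's twists \cite{N}. For $j\in\mathbb Z$ put $a_j=a(8^{-j})$. Define
\[
\alpha_j=a_j-a_{j-1}/8\in[0,a_j]\quad(j\ge1),\qquad\alpha_j=0\quad(j\le0),
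\]
and
\[
\lambda_j=\prod_{i\le j}\sec\alpha_i,\qquad r_j=8^{-j}\lambda_j .
\]
Then $r_j/r_{j-1}\in[1/8,1/7]$ and $a_j\le a(r_j)$. The definition of $\alpha_j$ makes the following sum telescope:
\begin{equation}\label{eq:tele}
\sum_{i\le j}8^i\alpha_i\le8^ja_j .
\end{equation}

Define $\lambda(r)\ge1$ by $\lambda(r_j)=\lambda_j$, with $\log\lambda$ affine in $\log r$ between these radii. Then
\begin{equation}\label{eq:lambda}
0\le-\frac{r\lambda'(r)}{\lambda(r)}\le Ca(r)^2,\qquad\log\lambda(t)\ge\frac{\varepsilon^2}CI(t,1)-C\quad(t\le1).
\end{equation}
For the second bound, apply the triangle inequality in $\ell^2$ to $a_j=\alpha_j+a_{j-1}/8$. This gives $\sum_{j=0}^Ja_j^2\le C\sum_{j=1}^J\alpha_j^2+C$. For $t\in[r_{J+1},r_J]$ we have $\varepsilon^2I(t,1)\le C\sum_{j=0}^Ja_j^2$ and $\log\lambda(t)\ge\frac12\sum_{j=1}^J\alpha_j^2$.

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and put
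\[
n_j(y)=\cos(8^jy)e_2+\sin(8^jy)e_3 .
\]
Let $R_j(y)\in SO(3)$ be the rotation through the angle $\alpha_j$ which turns $e_1$ towards $n_j(y)$. Its entries are trigonometric polynomials of degree at most $2\cdot8^j$, and $|R_j'|\le C8^j\alpha_j$. Put $P_j=R_1\cdots R_j$, with $P_j$ the identity for $j\le0$.

We define curves with $\gamma_j'=\lambda_jP_je_1$. For $j\le0$ let $\gamma_j(y)=ye_1$. For $j\ge1$ we need
\[
(\gamma_j-\gamma_{j-1})'=\lambda_j\sin\alpha_j\,P_{j-1}n_j .
\]
The right side has frequencies of modulus between $\frac57 8^j$ and $\frac97 8^j$. Let $\gamma_j-\gamma_{j-1}$ be its primitive of mean zero. This primitive is obtained by convolving with a kernel of $L^1$ norm at most $C8^{-j}$. Together with \eqref{eq:tele} and Bernstein's inequality for trigonometric polynomials, this gives, for every $m\ge0$,
\begin{equation}\label{eq:curve}
8^{-j}|\partial_y^{m+1}P_j|+|\partial_y^m(P_j-P_{j-1})|+r_j^{-1}|\partial_y^m(\gamma_j-\gamma_{j-1})|\le C_m\,a_j8^{jm}.
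\end{equation}
In particular $\gamma_j$ converges uniformly to a curve $\gamma$, with $|\gamma-\gamma_j|\le Ca_jr_j$.

Write $x=(x'',x_{d-1},x_d)$, and regard $\R^3$ as $\{0\}\times\R^3\subset\R^{d-2}\times\R^3=\R^{d+1}$. Let $\Gamma=\gamma(\R)$. Take a partition of unity $\chi_j(r)$ with $\chi_j$ supported in $(r_{j+1},r_{j-1})$ and $|\partial_r^m\chi_j|\le C_mr_j^{-m}$. Define
\begin{gather*}
F_j(x,y)=\big(x'',\ \gamma_j(y)+P_j(y)(x_{d-1}e_2+x_de_3)\big),\\
F=\sum_j\chi_j(r)F_j\ \text{ on }M,\qquad F(0,y)=\gamma(y).
\end{gather*}
The map $F$ is continuous, and it stays within bounded distance of the linear isometry $F_0$.

We measure sizes in the charts
\[
\Phi_{j,y_0}(\xi,\eta)=(r_j\xi,\ y_0+8^{-j}\eta),\qquad(\xi,\eta)\in\cA:=\{\tfrac1{100}<|\xi|<100,\ |\eta|<100\}.
\]
Since $8^{-j}\gamma_j'=r_jP_je_1$, \eqref{eq:curve} shows that for each $j$ and $y_0$ there is a linear isometry $O$ with
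\begin{equation}\label{eq:chart}
\big\|r_j^{-1}\big(F\circ\Phi_{j,y_0}-\gamma(y_0)\big)-O\big\|_{C^m(\cA)}\le C_m\,a(r_j).
\end{equation}
The same holds on any fixed larger set of this shape. Let $g$ be the pull-back of the Euclidean metric by $F$. By \eqref{eq:chart},
\begin{equation}\label{eq:metric}
g=(1+O(a(r)))\,\big(dx^2+\lambda(r)^2dy^2\big)
\end{equation}
as quadratic forms on $M$.

We check that \emph{$F$ is a diffeomorphism from $M$ onto $\R^{d+1}\setminus\Gamma$}. For fixed $x''\ne0$, the map $F(x'',\cdot)$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. So $F$ is a local diffeomorphism on $M$ which is injective on a dense open set. It is therefore injective on $M$. Also $F$ is proper on $\R^{d+1}$ and has dense image, so it is onto.

On $\{x''\ne0\}$, the function $r\circ F^{-1}$ has gradient at most $2$. The complement of this set has codimension at least $3$, so the function extends to a $2$-Lipschitz function $\hat r$ on $\R^{d+1}$. By continuity, $\hat r\circ F=r$ everywhere. Thus $\Gamma=\{\hat r=0\}$ and $F(M)=\{\hat r>0\}$, as claimed. Integrating \eqref{eq:metric} along rays gives
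\begin{equation}\label{eq:tube}
|F(x,y)-\gamma(y)|\le2|x|,\qquad\tfrac12\hat r\le\dist(\cdot,\Gamma)\le2\hat r .
\end{equation}

\subsection{The harmonic correction}

Let $G=\{\psi>-2c_0\}\subset M$. In every chart, $G$ is the same cone.

\begin{lemma}\label{lem:runge}
There is a function $h$ on $M$ such that $\Delta_g(\tU+h)=0$ in $G$, and
\[
\|h\circ\Phi_{j,y_0}\|_{C^{2,1/2}(\cA)}\le Ca(r_j)r_j\qquad\text{for all }j,y_0 .
\]
\end{lemma}

\begin{proof}
We use Runge's method to move the sources out of $G$.

\emph{Step 1: one chart.} Let $\cA_0=\{\frac18\le|\xi|\le8,\ |\eta|\le1\}$, and let $\delta>0$. We construct a linear map $T$, defined on $C^{0,1/2}$ functions supported in $\cA_0$, such that
\[
\Delta Tf=f+Ef\ \text{ in }G,\qquad\|Tf\|_{C^{2,1/2}}\le C_\delta\|f\|_{C^{0,1/2}},\qquad\|Ef\|_{C^{0,1/2}}\le\delta\|f\|_{C^{0,1/2}} .
\]
Here $E$ is linear, and $Tf$ and $Ef$ are compactly supported in $\cA$.

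Choose a connected open set $\cA_1$ with $\cA_0\subset\cA_1\subset\subset\cA$, and a ball $B\subset\cA_1\setminus\overline G$. Let $\chi\in C_c^\infty(\cA)$ equal $1$ near $\overline{\cA_1}$. Let $\mathcal K$ be a compact neighborhood of the support of $D\chi$ which is disjoint from $\overline{\cA_1}$. Let $\mathsf N$ be the fundamental solution of $\Delta$ on $\R^{d+1}$.

Suppose a signed measure on $\mathcal K$ annihilates $\mathsf N*b$ for all $b\in C_c^\infty(B)$. Its potential is harmonic in $\cA_1$ and vanishes on $B$, so it vanishes on $\cA_1$. By the Hahn-Banach theorem, for each $p\in\cA_0$ we can therefore approximate $\mathsf N(\cdot-p)$ uniformly on $\mathcal K$, to any prescribed accuracy, by some $\mathsf N*b_p$ with $b_p\in C_c^\infty(B)$. By compactness of $\cA_0$, we may take $p\mapsto b_p$ to be Borel with finitely many values. Set
\[
w=\mathsf N*\Big(f-\int f(p)\,b_p\,dp\Big),\qquad Tf=\chi w,\qquad Ef=2D\chi\cdot Dw+w\Delta\chi .
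\]
Schauder estimates bound $Tf$. On $\mathcal K$, the function $w$ is harmonic and is as small as we like relative to $\sup|f|$. Interior estimates then bound $Ef$.

\emph{Step 2: all charts.} Enumerate the charts $\Phi_{j,8^{-j}\ell}$, with $j,\ell\in\mathbb Z$, as $\Phi_i$, and write $\rho_i$ for the corresponding $r_j$. Their images have bounded overlap, and the transition maps are uniformly bounded affine maps. Take a partition of unity $\varphi_i$ on $M$, with $\varphi_i$ supported in $\Phi_i(\cA_0)$ and with derivatives uniformly bounded in the charts. Define
\[
\|f\|_*=\sup_i\frac{\rho_i}{a(\rho_i)}\|f\circ\Phi_i\|_{C^{0,1/2}(\cA)},\qquad
\mathbf Tf=\sum_i\rho_i^2\,T\big((\varphi_if)\circ\Phi_i\big)\circ\Phi_i^{-1}.
\]
The weights of overlapping charts are comparable. By \eqref{eq:chart}, in each chart the coefficients of $\rho_i^2\Delta_g-\Delta$ have $C^1$ norm at most $Ca(\rho_i)\le C\varepsilon$. Hence
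\[
\Delta_g\mathbf Tf=f+\mathbf Ef\ \text{ in }G,
\]
where the linear operator $\mathbf E$ collects the terms $Ef$ and the errors from the metric. It satisfies $\|\mathbf Ef\|_*\le C(\delta+C_\delta\varepsilon)\|f\|_*$. Fix $\delta$, and then take $\varepsilon$ small, so that $\|\mathbf E\|\le1/2$.

The function $f=\Delta\tU-\Delta_g\tU$ has $\|f\|_*\le C$. Thus $h=\mathbf T(1+\mathbf E)^{-1}f$ has the required properties.
\end{proof}

Next we absorb $h$ into the coordinates. Since $|D\tU|\ge1/C$, the implicit function theorem gives a unique small solution $\tau(x,y)$ of
\[
\tU\big(x+\tau D\tU(x)\big)=\tU(x)+h(x,y).
\]
Its $C^2$ norm in each chart is at most $Ca(r_j)r_j$. Let $\Psi(x,y)=(x+\tau D\tU(x),y)$. For each $y$, this is the identity plus a $\frac12$-Lipschitz map vanishing at $x=0$. So $\Psi$ is a homeomorphism of $\R^{d+1}$ fixing the axis, and a $C^2$ diffeomorphism of $M$.

From now on we replace $F$ by $F\circ\Psi^{-1}$, and redefine $g$ and $\hat r$ accordingly. The estimate \eqref{eq:chart} remains true for $m\le2$. Hence \eqref{eq:metric} and \eqref{eq:tube} persist, and $\hat r$ is still $2$-Lipschitz. Since $\Psi(G)\supset\{\psi>-c_0\}$, we now have
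\begin{equation}\label{eq:harm}
\Delta_g\tU=\Delta\tU=0\ \text{ on }\{\psi>-c_0\},\qquad|\Delta_g\tU-\Delta\tU|\le\frac{Ca(r)}r\ \text{ on }M .
\end{equation}

\subsection{A weighted inequality for the cone}

Suppose $\tilde u$ is locally Lipschitz, $\Delta\tilde u\in L^2_{loc}$, and $u=\tilde u_+$ satisfies $u\Delta\tilde u=0$. Let $v\ge0$, with $v-u\in W^{1,2}$ compactly supported. Almost everywhere,
\[
|Dv|^2-|Du|^2=1_{\{v>0\}}|D(v-\tilde u)|^2-|D\tilde u|^2\big(1_{\{v>0\}}-1_{\{u>0\}}\big)+2D(v-u)\cdot D\tilde u .
\]
Integrating the last term by parts gives
\begin{multline}\label{eq:rel}
J_Q(v)-J_Q(u)=\int\Big[1_{\{v>0\}}|D(v-\tilde u)|^2\\
+(Q^2-|D\tilde u|^2)\big(1_{\{v>0\}}-1_{\{u>0\}}\big)-2v\Delta\tilde u\Big].
\end{multline}
For $V\ge0$ on $\R^d$, let $e[V]$ be this integrand with $v=V$, $\tilde u=\tU$ and $Q=1$. Minimality of $U$ says that $\int e[V]\ge0$ for every compact perturbation $V$ of $U$.

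We need a weighted version. Write
\[
\phi=V-U,\qquad w=V-\tU,\qquad\Sigma=\{V>0\}\triangle\{U>0\},
\]
and
\begin{gather*}
b=|\psi|1_\Sigma+\frac Vr1_{\{\psi\le-c_0\}},\\
X^2=\int_{\{V>0\}}\lambda a\,|Dw|^2\,dx,\qquad Y^2=\int_\Sigma\lambda a\,|\psi|\,dx .
\end{gather*}
The properties of $\tU$ give
\begin{equation}\label{eq:elower}
\big|e[V]-1_{\{V>0\}}|Dw|^2\big|\le Cb .
\end{equation}

\begin{lemma}\label{lem:weighted}
Let $K_1\ge1$, and let $K_1\varepsilon$ be sufficiently small. Suppose $V\ge0$, $\phi\in W^{1,2}_{loc}(\R^d\setminus\{0\})$ has bounded support, and $\int\lambda|D\phi|^2<\infty$. Then, with $C$ independent of $K_1$,
\[
\int\lambda a\,b\le CY(X+Y),\qquad\int\lambda\,e[V]\ge K_1\big(\tfrac18X^2-CY^2\big).
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\lambda a\,dx)$. Subscripts $r$ denote radial derivatives.

\emph{Step 1: Hardy's inequality.} By \eqref{eq:lambda} and $d\ge5$, we have $(\lambda ar^{d-2})'\ge\frac83\lambda ar^{d-3}$. Multiply by $\phi^2$ and integrate by parts along each ray over $(\rho,\infty)$. The boundary term at $\rho$ has the favorable sign. Letting $\rho\to0$, we obtain
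\[
\|\phi/r\|\le\tfrac34\|\phi_r\| .
\]
The same argument without the factor $a$ shows that $\int\lambda\phi^2/r^2<\infty$.

Almost everywhere, $|\phi_r|\le1_{\{V>0\}}|Dw|+|\psi|1_\Sigma$. Put $Z=\phi_r-\phi/r$. By homogeneity of $U$ and $\tU$, we also have $Z=w_r-w/r$. Thus
\begin{equation}\label{eq:hardy}
\|\phi/r\|\le\tfrac34(X+CY),\qquad\|Z\|\le\tfrac74(X+CY).
\end{equation}
On $\{\psi\le-c_0\}$ we have $V=\phi$, and $V>0$ only on $\Sigma$. So \eqref{eq:hardy} and the Cauchy-Schwarz inequality give the first assertion.

\emph{Step 2: a radial change of variables.} Let $m=\lambda(1-K_1a)$, and define $R(r)$ by
\[
R^d=d\int_0^rm(s)s^{d-1}\,ds .
\]
The map $r\theta\mapsto R(r)\theta$, $\theta\in\mathbb S^{d-1}$, has Jacobian $m$. Set
\[
\kappa=\frac R{rR'}=d\int_0^1\frac{m(tr)}{m(r)}\,t^{d-1}\,dt .
\]
With $a=a(r)$, concavity and \eqref{eq:lambda} give, for $0<t\le1$,
\[
1\le\frac{m(tr)}{m(r)}\le t^{-Ca^2}\Big(1+\frac{K_1a(1-t)}{1-K_1a}\Big).
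\]
Therefore
\begin{equation}\label{eq:kappa}
0\le\kappa-1\le\frac{K_1a}{d+1}+C(K_1a)^2\le\frac{K_1a}5 .
\end{equation}

Define $V^\#(R(r)\theta)=\frac{R(r)}rV(r\theta)$. This operation fixes $U$ and $\tU$. By Step 1, $V^\#-U$ belongs to $W^{1,2}(\R^d)$, and it has compact support. So $\int e[V^\#]\ge0$.

At corresponding points, $e[V^\#]$ and $e[V]$ agree except for the radial derivative of $w$. That derivative changes from $w_r$ to $w_r+(\kappa-1)Z$. Hence
\[
0\le\int m\,e[V]+\int_{\{V>0\}}m\big(2(\kappa-1)w_rZ+(\kappa-1)^2Z^2\big).
\]
Now use $m\le\lambda$, \eqref{eq:kappa} and \eqref{eq:hardy}. Since $\frac25\cdot\frac74<\frac34$ and $K_1\varepsilon$ is small,
\[
\int m\,e[V]\ge-K_1\big(\tfrac25X\|Z\|+K_1\varepsilon\|Z\|^2\big)\ge-K_1\big(\tfrac34X^2+CY^2\big).
\]
On the other hand, \eqref{eq:elower} and the first assertion give
\[
K_1\int\lambda a\,e[V]\ge K_1\big(X^2-CY(X+Y)\big).
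\]
Add these two inequalities, and use $\lambda=m+K_1\lambda a$ and Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

We choose constants in the following order: $K_1$ large, then $K_2$ large, then $\varepsilon$ small. Define $\tilde u$ and $Q$ on $\R^{d+1}\setminus\Gamma$ by
\begin{equation}\label{eq:Q}
\tilde u\circ F=\tU,\qquad Q^2\circ F=1+|\nabla\tU|_g^2-|D\tU|^2-K_2\,a(r)\psi .
\end{equation}
On $\Gamma$ set $\tilde u=0$ and $Q=1$. Let $u=\tilde u_+$.

\emph{Step 1: the modulus of $Q$.} By \eqref{eq:chart},
\[
|Q-1|\le CK_2a(\hat r),\qquad|DQ|\le CK_2\,a(\hat r)/\hat r\quad\text{off }\Gamma .
\]
Let $|p-q|=t$. If $\hat r(p)\le4t$, we use the first bound at $p$ and at $q$. Otherwise $\hat r\ge2t$ on the segment from $p$ to $q$, and we use the second. In both cases concavity gives $|Q(p)-Q(q)|\le CK_2a(t)$. For small $\varepsilon$, it follows that $Q$ has modulus $\omega$ and takes values in $[1/2,2]$.

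\emph{Step 2: minimality.} The function $\tilde u$ is Lipschitz, and it is $C^2$ off $\Gamma$. There it satisfies $|\Delta\tilde u|\le C/\hat r\le C/|x''|$, because $\Gamma\subset\{x''=0\}$. This subspace has codimension at least $3$. A cutoff in $x''$ therefore shows that the distributional Laplacian of $\tilde u$ lies in $L^2_{loc}$. By \eqref{eq:harm}, $u\Delta\tilde u=0$. So \eqref{eq:rel} applies.

Let $v\ge0$ be a compact perturbation of $u$, and put $V=v\circ F$. By \eqref{eq:metric}, $V(\cdot,y)$ satisfies the hypotheses of Lemma \ref{lem:weighted} for a.e.\ $y$. Pull \eqref{eq:rel} back to $M$. The volume element is $(1+O(a))\lambda\,dx\,dy$, and the three terms satisfy
\begin{align*}
|\nabla w|_g^2&\ge(1-Ca)|D_xw|^2,\\
(Q^2\circ F-|\nabla\tU|_g^2)\big(1_{\{V>0\}}-1_{\{U>0\}}\big)&=(1-|D\tU|^2)\big(1_{\{V>0\}}-1_{\{U>0\}}\big)+K_2a|\psi|1_\Sigma,\\
-2V\Delta_g\tU&\ge-2V\Delta\tU-Cab .
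\end{align*}
These follow from \eqref{eq:metric}, \eqref{eq:Q} and \eqref{eq:harm} respectively. So, with respect to $dx\,dy$, the integrand is at least
\[
\lambda\Big(e[V(\cdot,y)]-Ca\,1_{\{V>0\}}|D_xw|^2-Cab+\tfrac12K_2a|\psi|1_\Sigma\Big).
\]
By Lemma \ref{lem:weighted}, its integral over almost every slice is at least
\[
\big(\tfrac18K_1-C\big)X^2+\big(\tfrac12K_2-CK_1\big)Y^2 .
\]
This is non-negative by the choice of $K_1$ and $K_2$. Integrating in $y$, we conclude that $u$ solves $(\star_{\R^{d+1},Q})$.

\emph{Step 3: $\sing(u)=\Gamma$.} At a free-boundary point outside $\Gamma$, the function $\tilde u$ is $C^2$, and $|D\tilde u|=Q$ by \eqref{eq:Q}. Such a point is regular.

Now let $p=\gamma(y_0)$. By \eqref{eq:chart}, a subsequence of $u_{p,r_j}$ converges to a function which, after an orthogonal change of coordinates, equals $U$ on $\cA$. So $p$ is a free-boundary point with a blow-up that is not a half-plane solution.

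\emph{Step 4: the size of $\Gamma$.} Let $E\subset\R$ be a Borel set and $0<t\le1$. By \eqref{eq:tube}, $F$ maps $\{0<|x|<t/2\}\times E$ injectively into $B_t(\gamma(E))$. Since $\lambda$ is non-increasing, \eqref{eq:metric} gives
\begin{equation}\label{eq:vol}
|B_t(\gamma(E))|\ge C^{-1}t^d\lambda(t)\,|E| .
\end{equation}
Take $E=[0,1/4]$, for which $\gamma(E)\subset B_{1/2}$. Then \eqref{eq:vol} and \eqref{eq:lambda} give the required volume bound.

Let $\nu$ be the image under $\gamma$ of Lebesgue measure on $[0,1/4]$. Applying \eqref{eq:vol} to $E=\gamma^{-1}(B_t(p))$ gives
\[
\nu(B_t(p))\le\frac{Ct}{\lambda(t)}\qquad\text{for all }p\text{ and all }t\le1 .
\]
If $I(0,1)=\infty$, then $\lambda(t)\to\infty$ as $t\to0$. So $\nu$ vanishes on every set of finite $\haus^1$-measure. As $\nu(\Gamma\cap B_{1/2})=1/4$, this set is not $\sigma$-finite. The theorem is proved for $n=d+1$.

\emph{Step 5: higher dimensions.} For $n>d+1$, extend $u$ and $Q$ to be independent of the last $n-d-1$ variables. Minimality is preserved, by Fubini's theorem, and the singular set becomes $\Gamma\times\R^{n-d-1}$. The volume bound follows at once. The product of $\nu$ with Lebesgue measure on $B_{1/2}\subset\R^{n-d-1}$ gives mass at most $Ct^{n-d}/\lambda(t)$ to balls of radius $t$. The last assertion then follows as in Step 4. \qed

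\end{document}
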